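\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\RR{\mathbf{R}}
\newcommand\CC{\mathbf{C}}
\newcommand\ep{\varepsilon}
\newcommand\ai{\mathrm{i}}
\newcommand\ee{\boldsymbol{e}}
\newcommand\Log{\operatorname{Log}}
\newcommand\val{\operatorname{val}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Inequalities between Complex and Tropical\\ Period Matrices of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the period matrix of a complex plane curve with that of its tropicalization, before any limit is taken and with no assumption on the tropical curve. We prove a lower bound with the best possible constant, and a matching upper bound on average over the arguments of the coefficients. For smooth tropical curves we bound the error for each individual curve, with constants independent of the degree.
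\end{abstract}

\section{Introduction}

A \textit{tropical plane curve} $\Gamma$ is the corner locus of a function $\min_w[h_w+\ip wX]$ on $\RR^2$, where $w$ runs over a finite subset of $\ZZ^2$. It is a metric graph, and the lengths of its cycles form the tropical period matrix $B_T$ of Mikhalkin and Zharkov \cite{MZ}. Ultradiscretization connects $\Gamma$ with the complex curves
\[
\textstyle\sum_w c_w\,e^{-h_w/\ep}z^w=0 .
\]
The main theorem of Iwao \cite{Iwao} says that their period matrices satisfy
\begin{equation}\label{iwao}
B_\ep\sim\frac{-1}{2\pi\ai\ep}B_T\qquad(\ep\to0),
\end{equation}
provided that the tropicalization is ``good''. This requires generic coefficients, non-singular rational truncations, and exactly three terms at each vertex of $\Gamma$.

The limit (\ref{iwao}) is now well understood. For an arbitrary family it holds with $\Gamma$ replaced by the dual graph of a semistable model, whose relation to $\Gamma$ was described by Baker, Payne and Rabinoff \cite{BPR}. The two graphs can differ already for cubics (Katz, Markwig and Markwig \cite{KMM}, Cueto and Markwig \cite{CM}). Lang \cite{Lang} refined the limit by taking phases into account, and Hu and Norton \cite{HN} expanded the period matrix in plumbing coordinates. Closest to our subject, Yamamoto \cite{Yam1,Yam2} computed the periods of hypersurfaces with smooth tropicalization up to exponentially small terms. These are results near the limit. They give neither a range of $\ep$ nor a bound for the error that can be read from $\Gamma$.

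Here we ask what $\Gamma$ says about $B_\ep$ for a \textit{given} $\ep$ and an \textit{arbitrary} $\Gamma$. Let $|c_w|=1$; every complex Laurent polynomial has this form with $\ep=1$. Suppose for the moment that $\Gamma$ has as many bounded regions as the genus. Our main theorem (Theorem \ref{main}) then states that
\begin{equation}\label{intro}
2\pi\Im B_\ep\ \ge\ \Bigl(\frac1\ep-\frac1{\ep_0}\Bigr)B_T,
\qquad\quad
\int 2\pi\Im B_\ep\,dc\ \le\ \frac1\ep B_T
\end{equation}
for all $\ep<\ep_0$, where the integral is the mean over the phases $c_w$. The constant $\ep_0$ is explicit, and it is the best possible for every $\Gamma$. It exceeds $\rho/2$ if the bounded regions contain discs of radius $\rho$, whatever the degree. When $\Gamma$ has fewer regions, the same inequalities hold for the part of the period matrix that belongs to them. Thus, on the visible cycles, the imaginary part of (\ref{iwao}) holds in the mean for every tropical plane curve, with relative error at most $4\ep/\rho$.

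Two further theorems concern individual curves. Theorem \ref{error} gives an error bound in (\ref{iwao}) for the whole period matrix. If $\Gamma$ is smooth and its shortest edge has length $L$, it shows that for $\ep<L/5$
\begin{equation}\label{intro2}
\pm\Bigl(2\pi\Im B_\ep-\frac1\ep B_T\Bigr)\ \le\ \frac{10}{L\,(e^{L/\ep-5}-1)}\,B_T .
\end{equation}
In this range the second inequality of (\ref{intro}) is an equality. The rate $e^{-L/\ep}$ is optimal. We do not determine the best value of the threshold $5$; it is at least $\log27$. Theorem \ref{crit}, which we deduce from \cite{BPR}, says exactly for which families the limit formula holds on the visible cycles without taking a mean.

The method is to make $1/\ep$ complex and to observe that the relevant part of $\Im B_\ep$ is superharmonic on a half-plane, even across singular curves. An asymptotic formula for generic $\Gamma$ then becomes an exact inequality, and the inequality passes to every $\Gamma$ by continuity. The function theory is that of the classical lemmas of Julia and Schwarz. The use of the Schwarz lemma for period maps is familiar from the nilpotent orbit theorem; see \cite{SS} for a version with constants depending on the period domain and the monodromy. Averaging over phases is borrowed from the theory of amoebas \cite{PR}.

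\bigskip
\noindent{\bf Note:}
We put $s=1/\ep$, allow $s$ to be complex, and write $\sigma=\Re s$. $K$ is the field of convergent Puiseux series in $\ee=e^{-1/\ep}$. $U$ is the unit circle, $dc$ is the Haar probability measure on a power of $U$, and $\Log z=(-\log|z_1|,-\log|z_2|)$. For a symmetric matrix $Q$ and a real vector $x$ we write $Q[x]={}^txQx$. Inequalities between matrices are inequalities between quadratic forms.

\section{Approximation of Plane Curves}

\subsection{Polynomials and tropical curves}

Let $A\subset\ZZ^2$ be a finite set whose convex hull $\Delta$ has dimension two. We call $f=\sum_{w\in A}a_wz^w$, $a_w\in\CC^*$, \textit{non-singular} if neither $f$ nor its truncation to a side of its Newton polygon has a singular zero in $(\CC^*)^2$. This excludes a proper algebraic set of coefficients, which meets each torus $\{|a_w|=\text{const}\}$ in a null set. The completion $C$ of $\{f=0\}$ is then a connected Riemann surface, whose genus $g$ is the number of interior lattice points of $\Delta$ \cite{Kh}.

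For $h\in\RR^A$ and $c\in(\CC^*)^A$ put
\[
\textstyle f_{s,c}=\sum_{w\in A}c_we^{-sh_w}z^w ,
\]
and let $\Gamma$ be the corner locus of $\min_w[h_w+\ip wX]$. It is dual to the subdivision of $\Delta$ given by the lower convex hull $\bar h$ of $h$. A vertex $w$ of the subdivision corresponds to a region $R_w$ of $\RR^2\setminus\Gamma$, which is bounded exactly when $w$ is interior to $\Delta$. For $P\in\Gamma$, the \textit{truncation} $f^P$ is the sum of the $c_wz^w$ over those $w$ which attain the minimum at $P$.

By an edge we mean a bounded edge. An edge $e$ has a lattice length $\ell_e$ and a multiplicity $m_e$, the lattice length of the dual segment. As in \cite{Iwao}, we replace $e$ by $m_e$ parallel edges of length $\ell_e$, and we call the resulting graph $\tilde\Gamma$. On its chains we have the form
\[
\textstyle\ell_T\bigl(\sum_np_n\,n,\ \sum_np'_n\,n\bigr)=\sum_n\ell_n\,p_np'_n ,
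\]
where $n$ runs over the edges of $\tilde\Gamma$, each with a fixed orientation.

\begin{defi}
The pair $(h,c)$ is \textit{totally non-singular} if $f^P$ is non-singular for every vertex $P$ of $\Gamma$. The curve $\Gamma$ is \textit{regular} if each such $f^P$ has exactly three terms, and \textit{smooth} if all cells of the subdivision are triangles of area $1/2$.
\end{defi}

A smooth $\Gamma$ is regular. If $\Gamma$ is regular, then $(h,c)$ is totally non-singular for all $c$. We denote by $L$ the least positive number among the $\ell_e$ and the $h_w-\bar h(w)$; if there is none, $L>0$ is arbitrary. For smooth $\Gamma$ it is the length of the shortest edge.

\subsection{Approximation by a nodal curve}\label{nodal}

This subsection reviews standard material. Let $M\subset\RR_{\ge0}$ be the monoid generated by the $\ell_e$ and the $h_w-\bar h(w)$. Let $Z=\operatorname{Spec}\CC[M]$, with monomials $t^m$, and let $o\in Z$ be the point where all $t^m$ with $m>0$ vanish. A number $s$ defines the point $t^m=e^{-sm}$ of $Z$. A holomorphic function near $o$ differs there from its value at $o$ by $O(e^{-L\sigma})$.

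The function $\bar h$ bends by $\ell_e\in M$ along the segment dual to $e$. It therefore defines a Mumford degeneration over $Z$ \cite[\S1.2]{GHK}. This is a flat projective family. Its fibre at $s$ is the toric surface of $\Delta$, and its fibre at $o$ is the union of the toric surfaces of the cells. A vertex $P$ of $\Gamma$ gives a chart $(\CC^*)^2\times Z$ with coordinates $e^{sP_1}z_1$, $e^{sP_2}z_2$. An edge $e$ gives a chart $\{uu'=t^{\ell_e}\}\times\CC^*_\xi$, where $(\xi,u)$ and $(\xi,u')$ are monomial coordinates for the charts of its two ends.

The polynomial $\sum c_wt^{h_w}z^w$ cuts out a flat family of curves. In the chart of $P$ its equation at $o$ is $f^P=0$. Suppose that $(h,c)$ is totally non-singular. Then the central curve avoids the toric fixed points and is transversal to the toric curves. In the chart of $e$, its equation at $u=u'=0$ has $m_e$ simple roots $\xi$, and near each of them we can solve for $\xi$. We obtain the following.

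\begin{lemma}\label{family}
Let $(h,c)$ be totally non-singular. Near $(o,c)\in Z\times(\CC^*)^A$ these curves form a family of nodal curves. The central fibre $C_0$ is the union of the completions $C_P$ of the curves $\{f^P=0\}$, and its dual graph is $\tilde\Gamma$. At a node over $e$ the family has the equation $uu'=t^{\ell_e}$. The polynomial $f_{s,c}$ is non-singular for all large $\sigma$.
\end{lemma}

Let $\gamma_n$ be the vanishing cycle of the node $n$. We orient it so that a cycle $\beta$ on $C$ projects to the cycle $T_\beta=\sum_n(\gamma_n\circ\beta)\,n$ on the dual graph. A symplectic basis $\alpha_i,\beta_i$ of $H_1(C;\ZZ)$ is \textit{adapted} if every $\gamma_n$ is a combination of the $\alpha_i$. Let $\omega_j$ be the normalised holomorphic differentials and $B=(\int_{\beta_i}\omega_j)$ the period matrix. We use the following classical result (\cite[Ch.~III]{Fay}, \cite{HN}), pulled back from the versal family.

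\begin{prop}\label{fay}
Consider a family of nodal curves with smooth general fibre and with local equations $uu'=t_n$ at the nodes of $C_0$. For an adapted basis, the $\omega_j$ extend to holomorphic sections of the relative dualising sheaf, and they restrict to a basis of its sections on $C_0$. The functions
\[
\textstyle B_{ij}-\frac1{2\pi\ai}\sum_n(\gamma_n\circ\beta_i)(\gamma_n\circ\beta_j)\log t_n
\]
are holomorphic near the central point.
\end{prop}

Put $B_T=(\ell_T(T_{\beta_i},T_{\beta_j}))_{i,j}$. In the situation of Lemma \ref{family} there is thus a constant matrix $E$ such that, uniformly in $\Im s$,
\begin{equation}\label{asym}
-2\pi\ai B=sB_T+E+O(e^{-L\sigma})\qquad(\sigma\to\infty).
\end{equation}

\section{Cycles on Plane Curves and Tropical Curves}

From now on $h$ is arbitrary. We fix a non-empty set $W$ of vertices of the subdivision which are interior to $\Delta$, that is, a set of bounded regions.

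\subsection{Dominant terms}

We say that $W$ is \textit{dominant} for $f=\sum a_wz^w$ if, for each $w\in W$, the convex open set
\[
\textstyle D_w=\bigl\{X\in\RR^2 \bigm| |a_w|e^{-\ip wX}>\sum_{v\ne w}|a_v|e^{-\ip vX}\bigr\}
\]
is non-empty. This is the lopsidedness of \cite{Pur}. It means that $(-\log|a_w|)_w$ lies in a certain open set $\Lambda_W\subset\RR^A$, which is convex because the exponential function is convex. Put
\begin{equation}\label{Fw}
F_w(\sigma)=\min_{X\in\RR^2}\ \sum_{v\ne w}e^{-\sigma(h_v-h_w)-\ip{v-w}X}.
\end{equation}
Since $w$ is interior to $\Delta$, the sum is a proper function of $X$ with positive definite Hessian. The function $F_w$ is continuous, $F_w(0)>1$, and $F_w(\sigma)\to0$ as $\sigma\to\infty$. If $F_w(\sigma)\le1$ and $\sigma'>\sigma>0$, then $F_w(\sigma')<1$, as one sees by raising each term to the power $\sigma'/\sigma$.

\begin{defi}
Let $s_0=1/\ep_0$ be the unique positive solution of $\max_{w\in W}F_w(s_0)=1$.
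\end{defi}

For $c\in U^A$ and $\sigma>0$, the set $W$ is dominant for $f_{s,c}$ exactly when $\sigma>s_0$. The next estimate is of a kind well known for amoebas; compare \cite{For}.

\begin{lemma}\label{rho}
If each $R_w$, $w\in W$, contains a Euclidean disc of radius $\rho$, then $\ep_0>\rho/2$.
\end{lemma}
\begin{proof}
At the centre $X$ of the disc we have $h_v-h_w+\ip{v-w}X\ge\rho|v-w|$. Hence $F_w(2/\rho)\le\sum_{n\in\ZZ^2\setminus0}e^{-2|n|}=0.993\ldots<1$.
\end{proof}

Let $f$ be non-singular and $W$ dominant for $f$. The image of $\{f=0\}$ under $\Log$ misses $D_w$. So a loop $\beta$ on $\{f=0\}$ has a winding number, that of $\Log\beta$ around $D_w$, and it is zero for small loops around the punctures. We define $\alpha_w\in H_1(C;\ZZ)$ by requiring $\alpha_w\circ\beta$ to be this winding number. The class $\alpha_w$ is locally constant in $f$ and has no monodromy.

\begin{lemma}\label{alpha}
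{\rm(i)} In the family of Lemma \ref{family}, for large $\sigma$, the number $\alpha_w\circ\beta$ is the winding number of $T_\beta$ around $R_w$. In particular $\alpha_w$ is an integral combination of the $\gamma_n$.

{\rm(ii)} For every non-singular $f$ for which $W$ is dominant, the $\alpha_w$ are among the $\alpha$-cycles of a symplectic basis.
\end{lemma}
\begin{proof}
(i) Away from the nodes and punctures of $C_P$ we have $\Log z=\sigma P+O(1)$. On an annulus over $e$, the point $\Log z$ stays within $O(1)$ of the segment $\sigma e$. If $X$ is interior to $R_w$, then $\sigma X\in D_w$ for large $\sigma$. This proves the first claim. The second follows because a winding number is a signed count of the edges crossing a ray.

(ii) In the situation of (i), the $\alpha_w$ do not intersect each other, and lifts of the boundaries of the $R_w$ form a dual system. This proves (ii) for generic $c$ and large $\sigma$. The non-singular $f$ for which $W$ is dominant form a connected set, since $\Lambda_W$ is convex. Hence (ii) holds for all of them.
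\end{proof}

\subsection{Examples}\label{examples}

\subsubsection*{Example (I)}
Let $f=1+y^{1/3}(z_1+z_2+z_1^{-1}z_2^{-1})$ with $|y|=\ee$. Then $\Gamma$ is smooth, and its cycle has three edges of length $L=1$. We have $F_0(\sigma)=3e^{-\sigma/3}$, so $s_0=\log27$. The curve is singular at $y=-1/27$. Its $j$-invariant is $-(1+24y)^3/\bigl(y^3(1+27y)\bigr)$, which gives
\begin{equation}\label{cubic}
2\pi\Im B=3/\ep+45\Re y+O(|y|^2).
\end{equation}

\subsubsection*{Example (II)}
Let $f=(1+z_1)(1+z_2)+\ee\,(z_1^{-1}+z_2^{-1})$, which is non-singular for small $\ep$. The only bounded region is the unit square. The truncation at its corner $(0,0)$ is $(1+z_1)(1+z_2)$. It is singular and reducible, so the theorem of \cite{Iwao} does not apply.

\section{Integration Theory}

\subsection{The two period forms}

Let $f$ be non-singular and $W$ dominant for $f$. Choose a symplectic basis whose first $\alpha$-cycles are the $\alpha_w$. For $x\in\RR^W$ define
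\begin{equation}\label{Pi}
\Pi_W(f)[x]=\min_{y\in\RR^{g-\sharp W}}2\pi\Im B\,[(x,y)].
\end{equation}
Put $\|\omega\|^2=\frac\ai2\int_C\omega\wedge\bar\omega$. By the Riemann bilinear relations,
\begin{equation}\label{Pi2}
\textstyle\Pi_W(f)[x]=\min\bigl\{2\pi\|\omega\|^2\bigm|\omega\text{ holomorphic},\ \Re\int_{\alpha_w}\omega=x_w\ (w\in W)\bigr\}.
\end{equation}
So $\Pi_W(f)$ does not depend on the basis. It is continuous in $f$.

On the tropical side, let $B_W[x]$ be the minimum of $\ell_T(T,T)$ over the real cycles $T$ on $\tilde\Gamma$ with winding number $x_w$ around $R_w$ for $w\in W$. The winding numbers around the two regions $R_w,R_{w'}$ adjacent to $e$ determine the total coefficient $j_e=\pm(x_w-x_{w'})$ of $T$ on $e$, and it is best to divide $j_e$ equally among the parallel edges. Therefore
\begin{equation}\label{BW}
B_W[x]=\min\ \sum_e\frac{\ell_e}{m_e}\,j_e^2 ,
\end{equation}
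where the minimum is over the extensions of $x$ to all vertices of the subdivision which vanish on $\partial\Delta$. The form $B_W$ is positive definite.

If $\sharp W=g$, then $\Pi_W=2\pi\Im B$ and $B_W$ is the tropical period matrix of the cycles $\partial R_w$. In general, by (\ref{Pi}), a lower bound for $\Pi_W$ is a lower bound for the whole matrix $2\pi\Im B$.

\subsection{Main theorem}

Write $\Pi_{\ep,c}=\Pi_W(f_{1/\ep,c})$. For $\ep<\ep_0$ it is defined for almost all $c\in U^A$.

\begin{theorem}\label{main}
Let $h\in\RR^A$ be arbitrary and $0<\ep<\ep_0$.
\begin{enumerate}
\item[\rm(i)] For every $c\in U^A$ such that $f_{1/\ep,c}$ is non-singular,
\[
\Pi_{\ep,c}\ \ge\ \Bigl(\frac1\ep-\frac1{\ep_0}\Bigr)B_W .
\]
\item[\rm(ii)] We have $\displaystyle\int_{U^A}\Pi_{\ep,c}\,dc\ \le\ \frac1\ep B_W$.
\item[\rm(iii)] For every $h$ and $W$, the constant $1/\ep_0$ is the smallest one for which the inequality in {\rm(i)} holds for all these $\ep$ and $c$. Equality holds in {\rm(ii)} if $\Gamma$ is smooth, $\sharp W=g$ and $\ep<L/5$.
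\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
{\rm(i)} If each $R_w$, $w\in W$, contains a disc of radius $\rho\ge2\ep$, then
\[
\ep\,\Pi_{\ep,c}\ge\Bigl(1-\frac{2\ep}\rho\Bigr)B_W,\qquad
\int_{U^A}\bigl|\ep\,\Pi_{\ep,c}[x]-B_W[x]\bigr|\,dc\le\frac{4\ep}\rho B_W[x].
\]
{\rm(ii)} Let $a_w\in K^*$ be arbitrary and $h_w=\val a_w$. Then both estimates hold for the polynomials $\sum c_wa_w(\ep)z^w$, with $O(\ep)$ in place of $2\ep/\rho$ and $4\ep/\rho$.
\end{cor}

The next theorem covers the real part of $B$ and the cycles hidden in multiple edges as well.

\begin{theorem}\label{error}
Let $(h,c)$ be totally non-singular, and let $s_1$ be any real number such that $f_{s,c}$ is non-singular for $\sigma>s_1$. Let $B_\ep$ be the period matrix of $f_{1/\ep,c}$ in an adapted basis, and $E$ the constant in {\rm(\ref{asym})}. Then for $1/\ep>s_1$ and $x\in\RR^g$,
\[
\Bigl|\Bigl(-2\pi\ai B_\ep-\frac1\ep B_T-E\Bigr)[x]\Bigr|\ \le\ \frac{2\,(s_1B_T+\Re E)[x]}{e^{L(1/\ep-s_1)}-1}.
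\]
If $\Gamma$ is smooth and $c\in U^A$, then $\Re E=0$ and one may take $s_1=5/L$. In particular {\rm(\ref{intro2})} holds for every Newton polygon.
\end{theorem}

\begin{rem}
The first assertion and its proof also apply when the $c_w$ are Puiseux series of valuation $0$ with totally non-singular leading coefficients. One takes $s_1$ so that they converge for $\sigma>s_1$, and $L$ no larger than their least positive exponent. This contains the main theorem of \cite{Iwao}. For smooth $\Gamma$ the value of $E$ is known from \cite{Yam1}. By (\ref{cubic}), the rate $e^{-L/\ep}$ cannot be improved.
\end{rem}

Let $e$ be an edge leaving $P$ and let $p$ be a factor of $f^P$. We denote by $m_e(p)$ the lattice length of the face of the Newton polygon of $p$ whose inner normal is the direction of $e$. Thus $m_e(f^P)=m_e$.

\begin{theorem}\label{crit}
Let $f_\ep=\sum a_w(\ep)z^w$, $a_w\in K^*$, be non-singular for small $\ep$. Let $h_w$ and $c_w$ be the valuation and the leading coefficient of $a_w$, and let $W$ consist of all bounded regions. Then $\lim_{\ep\to0}\ep\,\Pi_W(f_\ep)$ exists. It equals $B_W$ if and only if
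\begin{equation}\label{cond}
m_e(p)/m_e=m_{e'}(p)/m_{e'}
\end{equation}
for every corner $P$ of a bounded region, with sides $e,e'$, and every irreducible factor $p$ of $f^P$.
\end{theorem}

\begin{rem}
Condition (\ref{cond}) holds if $f^P$ is irreducible. It also holds at every trivalent vertex, whatever the multiplicities and the coefficients, because the Minkowski summands of a triangle are homothetic to it. It fails in Example (II). So the mean cannot be removed from Theorem \ref{main}(ii), even asymptotically.
\end{rem}

\subsection{Preliminaries for the proof}

\begin{lemma}\label{super}
Fix $x\in\RR^W$.

{\rm(i)} Let $f_s$ depend holomorphically on $s$ in a connected open set. Suppose that $W$ is dominant for all $f_s$ and that some $f_s$ is non-singular. Then $\Pi_W(f_s)[x]$ extends to a non-negative superharmonic function of $s$.

{\rm(ii)} On each open segment in $\Lambda_W$, the function
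\[
\textstyle\overline\Pi(h)=\int_{U^A}\Pi_W\bigl(\sum c_we^{-h_w}z^w\bigr)[x]\,dc
\]
is concave or identically $+\infty$.
\end{lemma}
\begin{proof}
(i) The singular members form a discrete set. Outside it the function is single-valued and continuous, and by (\ref{Pi}) it is locally a minimum of harmonic functions. Hence it is superharmonic. An isolated point is removable for a superharmonic function which is bounded below.

(ii) Apply (i) to $\sum c_we^{-h_w-sh'_w}z^w$ on a vertical strip; this is possible for almost all $c$. Integrate over $c$. The result is lower semicontinuous by Fatou's lemma, and it satisfies the super-mean-value inequality by Tonelli's theorem. It equals $\overline\Pi(h+\sigma h')$. A superharmonic function of $\sigma$ alone is concave.
\end{proof}

The point of the next lemma is that its upper bound has no constant term.

\begin{lemma}\label{const}
Let $\Gamma$ be regular. As $\sigma\to\infty$, uniformly in $\Im s$ and $c\in U^A$,
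\[
\sigma B_W[x]-O(1)\ \le\ \Pi_W(f_{s,c})[x]\ \le\ \sigma B_W[x]+o(1).
\]
If $\sharp W=g$, then $\Pi_W(f_{s,c})[x]=\sigma B_W[x]+o(1)$.
\end{lemma}
\begin{proof}
By compactness we may let $c$ converge as $\sigma\to\infty$, and work in one family from Lemma \ref{family}. For small $\delta>0$ let $N_n=\{|u|,|u'|<\delta\}$ be the annulus at the node $n$. If $\omega$ is holomorphic and $p_n=\int_{\gamma_n}\omega$, orthogonality of the terms of its Laurent series gives
\begin{equation}\label{annulus}
2\pi\|\omega\|^2_{N_n}\ \ge\ |p_n|^2\bigl(\sigma\ell_n-2\log(1/\delta)\bigr).
\end{equation}
If $\omega$ comes from a fixed section of the relative dualising sheaf, Cauchy's estimates show that the two sides differ by $O(\delta^2)$.

\textit{Lower bound.} Let $\omega$ be admissible in (\ref{Pi2}). By Lemma \ref{alpha}(i), applied to the Poincar\'e dual of $\Re\omega$, the chain $\sum(\Re p_n)\,n$ is a cycle with winding numbers $x_w$. Summing (\ref{annulus}) over $n$ gives the bound.

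\textit{Upper bound.} Take the minimising extension of $x$ in (\ref{BW}), and put $j_e=0$ on the rays of $\Gamma$. Let $P$ be a vertex, and orient the three edges or rays at $P$ outwards, so that their $j_e$ add up to $0$. Write $f^P=y_0+y_1+y_2$ for the three terms, and let $d$ be twice the area of the dual triangle. The function $\zeta=-y_0/y_2$ maps $C_P$ to the Riemann sphere with degree $d$. The three directions $e$ correspond to $\zeta=0,1,\infty$. Over each of these points lie $m_e$ points of $C_P$, with ramification index $d/m_e$. Let
\[
\eta=\frac1{2\pi\ai}\Bigl(q_0\frac{d\zeta}\zeta+q_1\frac{d\zeta}{\zeta-1}\Bigr)
\]
have the periods $q_e=j_e/d$ around the three points. Its pull-back to $C_P$ has period $j_e/m_e$ at each node over $e$, and it has no other poles. These pull-backs form a section $\omega_0$ of the dualising sheaf of $C_0$. Let $\omega$ be the constant linear combination of normalised differentials which restricts to $\omega_0$ (Proposition \ref{fay}). Its periods $p_n=j_e/m_e$ are constant, so $\int_{\alpha_w}\omega=x_w$.

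We compute $\|\omega\|^2$. Remove from the sphere discs of small radii $\delta_e$ in the coordinates $\zeta$, $1-\zeta$, $1/\zeta$. On their boundaries the harmonic function $q_0\log|\zeta|+q_1\log|\zeta-1|$ equals $q_e\log\delta_e+O(\delta_e)$. So Green's formula gives, on the remaining domain,
\[
\textstyle2\pi\|\eta\|^2=\sum_eq_e^2\log(1/\delta_e)+o(1)\qquad(\delta_e\to0).
\]
Each of the three coordinates is, up to sign, a ratio of two terms of $f^P$. At a node over $e$ it therefore has the form $c'\xi^au^{d/m_e}$. Since all $|c_w|=1$, we have $|c'|=1$, and $|\xi|=1$ at the node. Thus the circle $|u|=\delta$ corresponds to $\delta_e=\delta^{d/m_e}(1+O(\delta))$. As $\sigma\to\infty$, the part of the curve near $C_P$ and outside the annuli therefore contributes to $2\pi\|\omega\|^2$ the amount
\[
d\sum_e\Bigl(\frac{j_e}d\Bigr)^2\frac d{m_e}\log\frac1\delta=\sum_e\frac{j_e^2}{m_e}\log\frac1\delta ,
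\]
up to an error which tends to $0$ with $\delta$. The $m_e$ annuli over $e$ contribute $(j_e^2/m_e)(\sigma\ell_e-2\log(1/\delta))+O(\delta^2)$. Each edge has two ends, so the terms in $\log(1/\delta)$ cancel. Letting first $\sigma\to\infty$ and then $\delta\to0$, we get
\[
2\pi\|\omega\|^2=\sigma B_W[x]+o(1).
\]
This proves the upper bound. If $\sharp W=g$, then $\omega$ is the minimiser in (\ref{Pi2}).
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection*{Regular tropical curves}

Let $\Gamma$ be regular, $c\in U^A$ and $x\ne0$. By Lemma \ref{super}(i), $\psi(s)=\Pi_W(f_{s,c})[x]$ is non-negative and superharmonic for $\sigma>s_0$. Take $0<\kappa<B_W[x]$ and consider $\psi(s)-\kappa(\sigma-s_0)$ on a strip $s_0<\sigma<R$. It is superharmonic and bounded below. Its lower limits on the line $\sigma=s_0$ are non-negative. By Lemma \ref{const} it is non-negative on the line $\sigma=R$ when $R$ is large. The Phragm\'en--Lindel\"of principle shows that it is non-negative in the strip. Letting $R\to\infty$ and $\kappa\to B_W[x]$, we obtain (i).

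By Lemmas \ref{super}(ii) and \ref{const}, the function $\overline\Pi(\sigma h)-\sigma B_W[x]$ is concave on $(s_0,\infty)$. It is bounded below by (i), so it is non-decreasing. Its limit at infinity is at most $0$ by Lemma \ref{const}. This proves (ii).

\subsubsection*{Arbitrary tropical curves}

Raise $h_w$ by $1/k$ at every $w\in A$ which is not a vertex of the subdivision. This does not change $\Gamma$. Then perturb all values generically by a much smaller amount. We obtain a sequence $h^k\to h$ with regular tropical curves, whose triangulations refine the subdivision of $h$ and have the same vertices.

The old edges keep their multiplicities, and their lengths converge to $\ell_e$. The lengths of the new edges tend to $0$. Hence the positive definite forms under the minimum in (\ref{BW}) converge, and $B_W(h^k)\to B_W(h)$. Dominance is an open condition, so $\limsup s_0(h^k)\le s_0(h)$. Now fix $\ep<\ep_0$. Statement (i) for $h^k$ passes to the limit by continuity of $\Pi_W$ at a non-singular polynomial. Statement (ii) passes to the limit by Fatou's lemma.

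\subsubsection*{Sharpness}

Choose $w\in W$ with $F_w(s_0)=1$. Take $c_w=1$ and $c_v=-1$ for $v\neq w$, and let $s$ be real. In logarithmic coordinates the curve is the set where the sum in (\ref{Fw}) equals $1$. By the Morse lemma with a parameter, on a fixed neighbourhood of the minimum point it has the equation
\[
\xi_1^2+\xi_2^2=1-F_w(s)
\]
in holomorphic coordinates which are real on real points. In particular $f_{s_0,c}$ is singular. For $s>s_0$ this is an annulus, whose modulus tends to infinity as $s\to s_0$. Its core $O$ is the real oval, which $\Log$ maps onto $\partial D_w$, so its winding number is $\pm1$. For each $s$, an arbitrarily small change of $c$ in $U^A$ makes $f_{s,c}$ non-singular and keeps such an annulus.

The differential of a function rising from $0$ to $1$ across the annulus is a closed form dual to $\pm O$, and its energy can be made to tend to $0$. The harmonic form $\Re\omega$ in its class has no greater energy, and that energy is $\|\omega\|^2$. By (\ref{Pi2}), there are vectors $x$ with $x_w=\pm1$ such that $\Pi_W(f_{s,c})[x]\to0$ as $s\to s_0$. Since $B_W$ is positive definite, an inequality $\Pi_W\ge(s-s')B_W$ with $s'<s_0$ is impossible.

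Finally let $\Gamma$ be smooth and $\sharp W=g$. By Proposition \ref{five} in the appendix, $f_{s,c}$ is non-singular for all $c\in U^A$ and $\sigma\ge5/L$. In particular $s_0<5/L$. For $\sigma>5/L$ the function $\Pi_W(f_{s,c})[x]=2\pi\Im B[x]$ is harmonic, so its mean $\overline\Pi(\sigma h)$ is affine in $\sigma$. By Lemma \ref{const} the mean is $\sigma B_W[x]+o(1)$, hence exactly $\sigma B_W[x]$. This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first estimate follows from Lemma \ref{rho}. The function $\ep\Pi_{\ep,c}[x]-B_W[x]$ has non-positive mean, so its $L^1$ norm is at most twice that of its negative part. This gives the second estimate.

By (i), $B_W(h)[x]=\lim_{\sigma\to\infty}\overline\Pi(\sigma h)/\sigma$. So it is concave, and hence locally Lipschitz, on the open convex cone of those $h$ for which all points of $W$ are vertices. To obtain (ii), apply (i) to the values $-\ep\log|a_w(\ep)|=h_w+O(\ep)$.
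\end{proof}

\subsection{Proof of the error bound}

We prove Theorem \ref{error}. Continue the basis over the half-plane $\sigma>s_1$. For $\theta>0$ put
\[
H(s)=\bigl(-2\pi\ai B-(s-s_1)B_T\bigr)[x]+\theta,\qquad H_\infty=(s_1B_T+E)[x]+\theta .
\]
By (\ref{asym}) we have $H=H_\infty+O(e^{-L\sigma})$. Since $\Im B>0$, we also have $\Re H\ge\theta-(\sigma-s_1)B_T[x]$. Thus $\Re H$ is bounded below, with lower limits at least $\theta$ on the boundary line. It follows that $\Re H\ge\theta$ everywhere, and so
\[
\phi=(H-H_\infty)/(H+\overline{H_\infty})
\]
is holomorphic with $|\phi|\le1$. The function $\phi(s)e^{L(s-s_1)}$ is bounded, and the Phragm\'en--Lindel\"of principle gives $|\phi|\le e^{-L(\sigma-s_1)}$. Now
\[
H-H_\infty=\frac{2\phi}{1-\phi}\,\Re H_\infty ,
\]
and the inequality follows as $\theta\to0$.

If $\Gamma$ is smooth, it has $g$ bounded regions, and their $\alpha_w$ span the same lattice as the $\alpha$-cycles of any adapted basis. For $c\in U^A$, the last assertion of Lemma \ref{const} gives $\Re E=0$, and Proposition \ref{five} allows $s_1=5/L$. \qed

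\subsection{Proof of the criterion}

We prove Theorem \ref{crit}. After taking a root of $\ee$, the curves, with their punctures marked, extend to a nodal family over a disc. Let $\Sigma$ be its dual graph, with a leg for each puncture and with length $\lambda$ for a node $uu'=\ee^\lambda$. The valuations of $z_1,z_2$ define a map $\Sigma\to\Gamma$. After subdividing both graphs, it has the following properties \cite{BPR}.
\begin{enumerate}
\item[(a)] Each edge $n$ of $\Sigma$ is contracted, or is mapped onto a segment of $\Gamma$ with an integer expansion factor $d_n$. The factors over a given segment of $e$ add up to $m_e$.
\item[(b)] Consider a vertex of $\Sigma$ over $P$. Either all edges and legs at it are contracted, or its component maps with some degree $k\geq1$ onto the completion of $\{p=0\}$, for an irreducible factor $p$ of $f^P$. In the second case the expansion factors in the direction $e$ add up to $k\,m_e(p)$. Every irreducible factor occurs.
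\end{enumerate}

Lemma \ref{alpha}(i) holds for this family, with the same proof. Inequality (\ref{annulus}) bounds $\Pi_W$ from below. Conversely, every real cycle $T$ on $\Sigma$ is the system of periods $p_n$ of a section of the dualising sheaf of the central fibre. Its extension by Proposition \ref{fay} satisfies $2\pi\|\omega\|^2=\ell_T(T,T)/\ep+O(1)$. Hence
\[
\lim_{\ep\to0}\ep\,\Pi_W(f_\ep)[x]=\min\ \ell_T(T,T),
\]
where $T=\sum p_nn$ runs over the cycles on $\Sigma$ whose image in $\Gamma$ has the coefficients $j_e$ determined by $x$.

Over a segment of length $\ell$ in $e$, the edges of $\Sigma$ have lengths $\ell/d_n$, and $\sum p_n=j_e$. By (a) and the Cauchy--Schwarz inequality,
\[
\textstyle\sum_n(\ell/d_n)\,p_n^2\ \ge\ \ell\,j_e^2/m_e ,
\]
with equality only for $p_n=d_nj_e/m_e$. So the limit equals $B_W[x]$ if and only if the chain with these coefficients, and with coefficient $0$ on all other edges, is a cycle.

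This chain is linear in $x$. It is therefore enough to take for $x$ the indicator of one $w\in W$, so that $j_e=1$ along $\partial R_w$ and $j_e=0$ elsewhere. By (b), the boundary of the chain at a vertex over $P\in\partial R_w$ is either $0$ or
\[
\pm k\bigl(m_e(p)/m_e-m_{e'}(p)/m_{e'}\bigr),
\]
where $e,e'$ are the two directions of $\partial R_w$ at $P$. Inside a side of $R_w$ this vanishes, since $p$ is then a binomial. At the corners we obtain exactly the conditions (\ref{cond}). \qed

\appendix
\section{Non-singularity Condition}

We prove the degree-independent bound used above. By Example (I), the number $5$ cannot be replaced by $\log27$ or anything smaller.

\begin{prop}\label{five}
If $\Gamma$ is smooth, $c\in U^A$ and $L\sigma\ge5$, then $f_{s,c}$ is non-singular.
\end{prop}
\begin{proof}
Rescale $h$ and $s$ so that $L=3$. Then $r=e^{-\sigma}<0.19$. At a singular zero, the terms $y_w$ of $f_{s,c}$ satisfy $\sum\lambda(w)y_w=0$ for every affine function $\lambda$. Translate $A$ so that $y_0$ is a largest term, and add an affine function to $h$ so that $|y_w/y_0|=r^{h_w}$. Then $h_w\ge h_0=0$. We reach a contradiction by finding $\lambda$ with
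\begin{equation}\label{goal}
\textstyle\lambda(0)=1,\qquad S:=\sum_{w\ne0}|\lambda(w)|\,r^{h_w}<1 .
\end{equation}

If $0,v,v'$ span a triangle of the subdivision and $w=av+bv'\in A$, then
\begin{equation}\label{key}
h_w\ge ah_v+bh_{v'}+3\nu,\qquad \nu=\max[0,-a,-b,a+b-1].
\end{equation}
Indeed, if $\nu>0$, then $w$ lies at lattice distance $\nu$ beyond a side of the triangle. That side is interior to $\Delta$, and $\bar h$ bends along it by at least $3$.

Let $v$ be a neighbour of $0$ in the triangulation for which $\mu=h_v$ is least.

\smallskip
\textit{The case $\mu\ge1$.} Take $\lambda=1$. For each triangle $\tau$ at $0$, define $X_\tau$ by requiring $h_w+\ip w{X_\tau}=1$ at its two other vertices. Then $\ip\cdot{X_\tau}\le0$ on the cone spanned by $\tau$, and these cones cover $\Delta$. By the minimax theorem, some convex combination $X$ of the $X_\tau$ satisfies $\ip wX\le0$ on all of $\Delta$. Convexity and (\ref{key}) give
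\[
S\le\max_\tau\sum_{w\ne0}r^{h_w+\ip w{X_\tau}}\le\sum_{(a,b)\ne0}r^{a+b+3\nu}.
\]
The points with $\nu=n\ge1$ form the boundary of a triangle. Its two sides through $(-n,-n)$ contribute at most $r^n(1+r)/(1-r)$, and the remaining points contribute $3nr^{4n+1}$. Hence
\[
S\le2r+\frac{r(1+r)}{(1-r)^2}+\frac{3r^5}{(1-r^4)^2}<0.73 .
\]

\smallskip
\textit{The case $\mu<1$.} Let $v_+,v_-$ be the third vertices of the triangles on the segment $[0,v]$, with $h_{v_+}\le h_{v_-}$. If the segment lies in $\partial\Delta$, there is only $v_+$, and all terms involving $v_-$ are omitted. Let $\lambda$ vanish at $v$ and $v_+$. Write $v_++v_-=kv$ and put $N=\max[1,-k,k-2]$. By (\ref{key}),
\[
h_{v_+}+h_{v_-}\ge k\mu+3N\ge2N,\qquad\text{so}\qquad |2-k|\,r^{h_{v_-}}\le(N+2)r^N\le3r .
\]
Every $w\in A$ has the form $av+bv_\pm$ with $b\ge0$, and
\[
\lambda(av+bv_+)=1-a-b,\qquad\lambda(av+bv_-)=1-a-b+b(2-k).
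\]
Since $h_{v_\pm}\ge\mu$ and $0\le\mu<1$, inequality (\ref{key}) gives $S\le2S_1+3rS_2$, where
\[
S_1=\sum_{b\ge0,\ (a,b)\ne0}|1-a-b|\,r^{\min[0,a+b]+3\nu},\qquad
S_2=\sum_{b\ge1}b\,r^{\min[0,a+b-1]+3\nu}.
\]
There are $4n+3$ points with $b\ge0$ and $\nu=n\ge1$. At these points the exponents in the two sums are at least $2n$, and $|1-a-b|\le n+1$, $b\le2n+1$. Listing the points with $\nu\le1$, we get
\begin{align*}
S_1&\textstyle\le2r^2+5r^3+\sum_{n\ge2}(4n+3)(n+1)r^{2n}<0.153,\\
S_2&\textstyle\le1+r^2+8r^3+\sum_{n\ge2}(4n+3)(2n+1)r^{2n}<1.17 .
\end{align*}
Hence $S<0.98$.

\smallskip
\textit{The sides of $\Delta$.} At a singular zero of the truncation to a side, normalise in the same way. Number the lattice points of the side by integers $j$, so that $1$ occurs, and so that $h_1\le h_{-1}$ if $-1$ occurs. By (\ref{key}), $h_1+h_{-1}\ge3$ and $h_{j+1}\ge3j$ for $j\ge1$. By convexity $h_{-j}\ge3j/2$. With $\lambda(j)=1-j$ we obtain
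\[
\textstyle S\le\sum_{j\ge1}\bigl((j+1)r^{3j/2}+jr^{3j}\bigr)<0.2 .
\]
So (\ref{goal}) holds in all cases.
\end{proof}

\end{document}
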